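\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathfrak P}
\newcommand{\Q}{\mathscr Q}
\newcommand{\cI}{\mathcal I}
\newcommand{\cE}{\mathcal E}
\newcommand{\cont}{\mathfrak c}
\newcommand{\Leb}{\mathrm{Leb}}

\begin{document}

\title[The de Finetti--Hewitt--Savage theorem beyond Radon marginals]{The de Finetti--Hewitt--Savage theorem\\ beyond Radon marginals}
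\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alam proved that an exchangeable sequence with a Radon marginal on a Hausdorff space is a mixture of i.i.d.\ sequences. He asked whether ZFC proves the same conclusion for every marginal on a complete metric space.

We extend his theorem to arbitrary topological spaces and to a larger class of marginals, which we call virtually Radon. On complete metric spaces, and for regular marginals on paracompact \v Cech-complete spaces, the new hypothesis is also necessary: every exchangeable sequence with marginal $\mu$ is a mixture of i.i.d.\ sequences if and only if $\mu$ is virtually Radon, if and only if $\mu$ is perfect.

It follows that de Finetti's theorem holds on a complete metric space exactly when its weight is smaller than every atomlessly measurable cardinal. The statement in Alam's question is therefore independent of ZFC, relative to the consistency of a measurable cardinal. We also construct in ZFC a compact Hausdorff space on whose Borel sigma algebra de Finetti's theorem fails.
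\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X_n)_{n\in\N}$ be random variables with values in a measurable space $(S,\mathcal S)$, defined on a probability space $(\Omega,\mathcal F,\PP)$ that we take to be complete. The sequence is \emph{exchangeable} if permuting finitely many indices does not change its law. The common law of the $X_n$ is then its \emph{marginal}. De Finetti \cite{dF} showed that a real-valued exchangeable sequence is a mixture of i.i.d.\ sequences. We study which marginals force this conclusion.

Write $\Prob(S)$ for the set of all probability measures on $\mathcal S$. Its \emph{cylinder sigma algebra} is generated by the maps $\rho\mapsto\rho(B)$, $B\in\mathcal S$.

\begin{definition}
An exchangeable sequence is \emph{presentable} if there is a probability measure $\Q$ on the cylinder sigma algebra, its \emph{mixing measure}, such that
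\begin{equation}\label{eq:mix}
\PP(X_1\in B_1,\dots,X_k\in B_k)=\int_{\Prob(S)}\rho(B_1)\cdots\rho(B_k)\,d\Q(\rho)
\end{equation}
for all $k$ and all $B_1,\dots,B_k\in\mathcal S$. A measure $\mu\in\Prob(S)$ is \emph{presentable} if every exchangeable sequence with marginal $\mu$ is presentable. The space $S$ is \emph{presentable} if every $\mu\in\Prob(S)$ is presentable.
\end{definition}

Let $\cE$ be the exchangeable sigma algebra of the sequence, augmented by the null sets. A \emph{directing measure} is a map $\omega\mapsto\nu_\omega\in\Prob(S)$ such that, for each choice of $B_1,\dots,B_k$,
\begin{equation}\label{eq:direct}
\PP(X_1\in B_1,\dots,X_k\in B_k\mid\cE)=\nu(B_1)\cdots\nu(B_k)\quad\text{almost surely}.
\end{equation}
The law of a directing measure is a mixing measure, but a presentable sequence need not have a directing measure \cite{Freedman}.

Hewitt and Savage \cite{HS} proved that compact Hausdorff spaces are presentable when given their Baire sigma algebras, and Varadarajan \cite{Var} deduced the same for analytic spaces. Dubins and Freedman \cite{DF} found a separable metric space that is not presentable. From here on, topological spaces carry their Borel sigma algebras.

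Later work placed the hypotheses on the law of the sequence. Ressel \cite{Ressel}, Winkler \cite{Winkler} and Fremlin \cite[\S459]{Fremlin} assumed regularity of the joint law. Alam \cite{Alam} showed that every Radon marginal on a Hausdorff space is presentable, with a Radon mixing measure. Potaptchik, Roy and Schrittesser \cite{PRS} obtained a directing measure under the same hypothesis. Towsner \cite{Towsner} proved an Aldous--Hoover representation for marginals that are inner regular for a compact class; Remark \ref{rem:towsner} explains how that conclusion differs from \eqref{eq:mix}.

Alam also deduced that all complete metric spaces are presentable if there is no real-valued measurable cardinal. He asked whether this conclusion is provable in ZFC, and suspected it to be undecidable \cite[Section 3]{Alam}. To settle the question one has to understand marginals that are not Radon.

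Call a Borel probability measure \emph{regular} if it is inner regular with respect to closed sets. On a metric space this is automatic.

\begin{definition}\label{def:vr}
Let $S$ be a topological space and $\cI$ a $\sigma$-ideal of its Borel sigma algebra. A closed set $K$ is \emph{$\cI$-compact} if, whenever $F_1\supseteq F_2\supseteq\cdots$ are closed subsets of $K$ with $\bigcap_nF_n\in\cI$, some $F_n$ belongs to $\cI$. A measure $\mu\in\Prob(S)$ is \emph{virtually Radon} if it is regular and there is a $\sigma$-ideal $\cI$, consisting of $\mu$-null sets, such that
\[
\sup\{\mu(K):K\text{ is closed and $\cI$-compact}\}=1.
\]
\end{definition}

This is a variant of compactness modulo an ideal \cite{Newcomb}. The choice $\cI=\{\emptyset\}$ covers all Radon measures on Hausdorff spaces. It also covers all regular measures on countably compact spaces. These may vanish on every compact set, as does the trace of coin-tossing measure on the countably supported points of $\{0,1\}^{\omega_1}$. Larger ideals are needed for the non-Radon measures on metric spaces.

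The \emph{$A$-topology} on $\Prob(S)$ is generated by the sets $\{\rho:\rho(G)>a\}$ with $G$ open and $a\in\R$. A Borel measure is \emph{$\tau$-additive} if the measure of any upward directed union of open sets is the supremum of their measures.

\begin{theorem}\label{thm:A}
Let $S$ be any topological space. Every exchangeable sequence in $S$ with a virtually Radon marginal has a directing measure that is Borel measurable for the $A$-topology. Its law is the unique $\tau$-additive Borel probability measure on $\Prob(S)$ satisfying \eqref{eq:mix}.
\end{theorem}

Appendix \ref{app:radon} recovers from this the Radon mixing measure of \cite{Alam}. Our main result is that, on a large class of spaces, the hypothesis of Theorem \ref{thm:A} is also necessary.

A measure $\mu\in\Prob(S)$ is \emph{perfect} if, for each measurable $f\colon S\to\R$, the range $f(S)$ contains a Borel set of full $f_*\mu$-measure. Call a map $h$ from $S$ to a set $I$ \emph{totally measurable} if $h^{-1}(J)\in\mathcal S$ for every $J\subseteq I$. We then regard $h_*\mu$ as a measure on the power set $\mathcal P(I)$; its atoms need not be points.

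By a theorem of Frol\'ik \cite{Frolik}, the paracompact \v Cech-complete spaces are the Hausdorff spaces admitting a continuous closed map with compact fibres onto a complete metric space. They include all complete metric spaces, all compact Hausdorff spaces and all locally compact Hausdorff groups.

\begin{theorem}\label{thm:B}
Let $\mu$ be a Borel probability measure on a complete metric space or, more generally, a regular Borel probability measure on a paracompact \v Cech-complete space. The following are equivalent.
\begin{enumerate}[(a)]
\item $\mu$ is presentable.
\item Every exchangeable sequence with marginal $\mu$ has a directing measure.
\item $\mu$ is perfect.
\item $\mu$ is virtually Radon.
\item $h_*\mu$ is purely atomic for every totally measurable map $h$.
\end{enumerate}
\end{theorem}

A cardinal $\kappa$ is \emph{atomlessly measurable} if $\mathcal P(\kappa)$ carries an atomless probability measure for which unions of fewer than $\kappa$ null sets are null. Such a cardinal is at most the continuum $\cont$. One exists if and only if Lebesgue measure extends to all subsets of $[0,1]$ \cite{Ulam,Solovay}.

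\begin{theorem}\label{thm:C}
A completely metrizable space is presentable if and only if no atomlessly measurable cardinal is less than or equal to its weight.
\end{theorem}

These are theorems of ZFC, and Theorem \ref{thm:C} answers Alam's question (Corollary \ref{cor:indep}). Two further results show what happens outside the setting of Theorem \ref{thm:B}. Perfectness suffices on \emph{all} measurable spaces exactly when an atomlessly measurable cardinal exists (Theorem \ref{thm:D}). Tightness alone does not suffice, even on a compact Hausdorff space (Theorem \ref{thm:E}).

\subsection{Intuition for the proofs}
The conditional probabilities in \eqref{eq:direct} always factor. The difficulty is to choose versions of them that are countably additive. A lifting provides finitely additive versions, each of which vanishes on all $\mu$-null sets at once. This is why compactness is needed only modulo an ideal of null sets.

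For necessity, we cannot build the state space by transfinite induction as Dubins and Freedman did, because both the space and the marginal are given. Instead we sample points from the graph of a random entire function. Any finite number of these points has a joint density, so the sequence can be transplanted to any atomless probability space. The infinite sample, however, determines the graph, so a mixing measure must produce a continuous measure on a single graph. When (e) fails, we can arrange that this measure is defined on all subsets and that each graph has at most $\aleph_1$ available points. A theorem of Ulam then gives a contradiction.

Section \ref{sec:main} deduces the theorems from the technical results, which are proved in the appendices.

\section{The extension of the theorem and its converse}\label{sec:main}

We use two facts due to Ulam \cite{Ulam}.
\begin{enumerate}[(U1)]
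\item A probability measure on all subsets of a set of cardinality at most $\aleph_1$ cannot vanish on every singleton.
\item A $\{0,1\}$-valued probability measure on all subsets of a set of cardinality at most $\cont$ is a point mass.
\end{enumerate}
Suppose $\theta$ is a purely atomic probability measure on $\mathcal P(I)$. By (U2), a function on $I$ with at most $\cont$ values is almost everywhere constant on each atom. In particular, a union of at most $\cont$ null sets is null. We refer to these consequences as (U2) as well.

Mixing measures are unique on the cylinder sigma algebra, since \eqref{eq:mix} determines all mixed moments of the bounded variables $\rho(B)$. Given an exchangeable sequence and a measurable map $f$ from $S$ to a Polish space $Z$, let $\Q_f$ be the mixing measure of $(f(X_n))$, which exists by the classical theorem. The following lemma is an abstract form of the outer measure argument of \cite{DF}.

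\begin{lemma}\label{lem:crit}
An exchangeable sequence is presentable if and only if, for every such $f$, each Borel set $\mathfrak B\subseteq\Prob(Z)$ with $\Q_f(\mathfrak B)>0$ contains $f_*\rho$ for some $\rho\in\Prob(S)$.
\end{lemma}

\begin{proof}
If $\Q$ is a mixing measure, then by uniqueness its image under $f_*$ is $\Q_f$. This proves necessity.

For sufficiency, note that countably many maps $f_j$ factor through the single map $f=(f_j)_j$, and that $\Q_{f_j}$ is the corresponding image of $\Q_f$. So the sets $f_*^{-1}(\mathfrak B)$ form a sigma algebra, namely the cylinder sigma algebra, and any countably many of them can be written with a common $f$. By hypothesis, $\Q_f(\mathfrak B)=0$ whenever $f_*^{-1}(\mathfrak B)$ is empty. Hence $\Q(f_*^{-1}(\mathfrak B)):=\Q_f(\mathfrak B)$ is well defined and countably additive. Taking $f=(1_{B_1},\dots,1_{B_k})$ gives \eqref{eq:mix}.
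\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
On any measurable space one has the classical identity
\begin{equation}\label{eq:factor}
\PP(X_1\in B_1,\dots,X_k\in B_k\mid\cE)=\prod_{i=1}^k\PP(X_1\in B_i\mid\cE)\quad\text{almost surely}.
\end{equation}
Indeed, by reverse martingale convergence, the left side is the limit of the average of $\prod_i1_{B_i}(X_{j_i})$ over distinct $j_1,\dots,j_k\le n$. This average differs by $O(1/n)$ from the product of the empirical frequencies of the $B_i$, which tends to the right side.

Proposition \ref{prop:rcd} gives a Borel measurable $\nu\colon\Omega\to\Prob(S)$, with $\tau$-additive law, such that $\nu(B)=\PP(X_1\in B\mid\cE)$ almost surely for each Borel set $B$. By \eqref{eq:factor}, it is a directing measure.

The cylinder sigma algebra is generated by the subbasic open sets of the $A$-topology, by the $\pi$--$\lambda$ theorem. Thus two Borel measures satisfying \eqref{eq:mix} agree on finite unions of basic open sets. If both are $\tau$-additive, they agree on all open sets, and so are equal.
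\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Theorem \ref{thm:A} gives (d)$\Rightarrow$(b), and (b)$\Rightarrow$(a) is immediate. Proposition \ref{prop:counter} gives (a)$\Rightarrow$(e). Lemma \ref{lem:easy} gives (d)$\Rightarrow$(c)$\Rightarrow$(e). It remains to prove (e)$\Rightarrow$(d).

Let $p\colon S\to M$ be a continuous closed map with compact fibres onto a complete metric space. Condition (e) passes to $p_*\mu$. So $p_*\mu$ is perfect by Proposition \ref{prop:perfect}, and hence virtually Radon by Proposition \ref{prop:vr}, say with ideal $\cI$. Let $\mathcal J$ consist of the Borel subsets of the sets $p^{-1}(N)$, $N\in\cI$. This is a $\sigma$-ideal of $\mu$-null sets. It suffices to show that $p^{-1}(K)$ is $\mathcal J$-compact whenever $K$ is $\cI$-compact.

Let $F_n\subseteq p^{-1}(K)$ be closed and decreasing, with $\bigcap_nF_n\in\mathcal J$. The sets $p(F_n)\subseteq K$ are closed, and compactness of the fibres gives
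\[
\bigcap_np(F_n)=p\Bigl(\bigcap_nF_n\Bigr)\in\cI.
\]
Hence $p(F_n)\in\cI$ for some $n$, and then $F_n\in\mathcal J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $M$ be a complete metric space of weight $w$. Suppose no atomlessly measurable cardinal is at most $w$. By Lemma \ref{lem:normal}, every probability measure on all subsets of a set of cardinality at most $\max(w,\aleph_0)$ is purely atomic. By Proposition \ref{prop:perfect}, every $\mu\in\Prob(M)$ is perfect, and so presentable by Theorem \ref{thm:B}.

Now suppose $\kappa\le w$ is atomlessly measurable. Let $D_n$ be a maximal $1/n$-separated subset of $M$. The union of the $D_n$ is dense, so it has at least $\kappa$ points. Its power set therefore carries an atomless probability measure. By conditioning, so does the power set of some $D_n$. This defines a Borel measure on $M$. All subsets of $D_n$ are closed, so the map that is the identity on $D_n$ and constant elsewhere is totally measurable. It violates (e).
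\end{proof}

\begin{theorem}\label{thm:D}
The following are equivalent.
\begin{enumerate}[(i)]
\item There is an atomlessly measurable cardinal.
\item Some completely metrizable space is not presentable.
\item The Banach space $\ell^\infty$ is not presentable.
\item Every perfect probability measure on every measurable space is presentable.
\item Lebesgue measure on the Lebesgue measurable subsets of $[0,1]^2$ is presentable.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\ell^\infty$ has weight $\cont$, Theorem \ref{thm:C} shows that (i), (ii) and (iii) are equivalent.

Assume (i), and let $\overline{\Leb}$ extend Lebesgue measure to $\mathcal P([0,1])$. Consider an exchangeable sequence with perfect marginal $\mu$, and a measurable map $f$ from $S$ to a Polish space. Choose a Borel set $L\subseteq f(S)$ with $f_*\mu(L)=1$. Then $\sigma(L)=1$ for $\Q_f$-almost every $\sigma$. Each such $\sigma$ is the image of Lebesgue measure under a Borel map $\psi\colon[0,1]\to L$. Choose any $s\colon[0,1]\to S$ with $f\circ s=\psi$. Then $\rho=s_*\overline{\Leb}$ satisfies $f_*\rho=\sigma$, and Lemma \ref{lem:crit} gives (iv).

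Lebesgue measure is perfect by Lusin's theorem, so (iv) implies (v). Assume (v). Let $V,U_1,U_2,\dots$ be independent and uniform on $[0,1]$, and put $X_n=(V,U_n)$. As $\PP$ is complete, these variables are measurable and exchangeable for the Lebesgue sigma algebra. Apply Lemma \ref{lem:crit} to the identity map into the square with its Borel sets. We obtain a measure $\rho$ on the Lebesgue sigma algebra whose Borel restriction is $\delta_v\otimes\Leb$ for some $v$. Every subset of $\{v\}\times[0,1]$ is Lebesgue measurable in the plane. So $A\mapsto\rho(\{v\}\times A)$ extends Lebesgue measure to $\mathcal P([0,1])$, which gives (i).
\end{proof}

By (U1), the continuum hypothesis excludes atomlessly measurable cardinals. Solovay \cite{Solovay} proved that their existence is equiconsistent with that of a two-valued measurable cardinal. This gives the answer to Alam's question.

\begin{corollary}\label{cor:indep}
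The statement that all completely metrizable spaces are presentable follows from the continuum hypothesis. Its negation is consistent with ZFC if and only if the existence of a measurable cardinal is.
\end{corollary}

\begin{remark}\label{rem:towsner}
The measure in (v) is inner regular for the compact sets, yet under the continuum hypothesis it is not presentable. This does not conflict with \cite{Towsner}. The representing function constructed there is measurable for a completed product measure, so its sections need not induce measures on all of $\mathcal S$.
\end{remark}

For tight marginals, \cite{Alam} considers a weaker representation involving only continuous test functions. The next theorem, proved in Appendix \ref{app:compact}, shows that \eqref{eq:mix} itself can fail for them. It also shows that regularity cannot be dropped from Theorem \ref{thm:A}, and that the theorem of Hewitt and Savage does not extend from Baire sets to Borel sets.

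\begin{theorem}\label{thm:E}
There is, in ZFC, a compact Hausdorff space that is not presentable for its Borel sigma algebra.
\end{theorem}

\begin{remark}\label{rem:bernstein}
By Proposition \ref{prop:vr} and Theorem \ref{thm:A}, perfect marginals are presentable on every metric space. Completeness cannot be dropped from the converse (compare \cite{DF}). Let $T\subseteq[0,1]$ be a Bernstein set, so that neither $T$ nor its complement contains an uncountable Borel set. An exchangeable sequence in $T$ has a directing measure $\nu$ on $[0,1]$. Almost surely every atom of $\nu_\omega$ occurs among the $X_n(\omega)$, and so lies in $T$. Then $T$ has full outer measure for $\nu_\omega$, and the traces of the $\nu_\omega$ on $T$ direct the sequence. Thus $T$ is presentable, although the trace of Lebesgue measure on $T$ is not perfect.
\end{remark}

\section{Summary and concluding remarks}

De Finetti's theorem holds, with a directing measure, for virtually Radon marginals on all topological spaces. On complete metric spaces these are exactly the perfect marginals, and no other marginal is presentable. By Theorem \ref{thm:D}, exactly one of two natural extensions of the theorem is true: the one to all complete metric spaces, or the one to all perfect marginals.

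We do not obtain an intrinsic description of the presentable marginals on an arbitrary Hausdorff space. In that generality we have the sufficient condition (d), the necessary condition (e), and the criterion of Lemma \ref{lem:crit} for individual sequences. Remark \ref{rem:bernstein} shows that the general answer is not perfectness.

\appendix

\section{On conditional distributions of virtually Radon random variables}

Liftings are a classical tool for disintegration; see \cite{IT}, \cite{Pachl} and \cite[\S\S452--453]{Fremlin}. Dominating a finitely additive measure by a regular one is also a known technique \cite[\S413]{Fremlin}. We need a version of it that respects an ideal.

\begin{lemma}\label{lem:dominate}
Let $\cI$ be a $\sigma$-ideal of Borel subsets of a topological space $S$. Let $m$ be a finitely additive probability on the Borel sets that vanishes on $\cI$, and suppose that $\sup m(K)=1$ over the $\cI$-compact sets $K$. Then some $\nu\in\Prob(S)$ satisfies $\nu(F)\ge m(F)$ for all closed $F$. If $\cI=\{\emptyset\}$, then $\nu$ can be chosen regular.
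\end{lemma}

\begin{proof}
Let $\mathcal A$ be the algebra generated by the closed sets. Write $\nu\preceq\nu'$ if $\nu(F)\le\nu'(F)$ for all closed $F$. The finitely additive probabilities $\nu\succeq m$ on $\mathcal A$ that vanish on $\mathcal A\cap\cI$ form a nonempty compact subset of $[0,1]^{\mathcal A}$. By compactness, chains in this set have upper bounds. Let $\nu$ be a maximal element.

Fix an open set $G$, put $H=S\setminus G$, and let $\mathcal D$ be the family of closed sets $F$ with $F\cap H\in\cI$. As $\mathcal D$ is closed under finite unions, the formula
\[
\nu_1(A)=\inf_{F\in\mathcal D}\nu\bigl((A\cap G)\setminus F\bigr)
\]
defines a finitely additive measure $\nu_1\le\nu$ on $\mathcal A$. It vanishes on $H$ and on every member of $\mathcal D$. We claim that $c:=\nu_1(S)$ is zero.

Take $N\in\cI$ and a finite family $\mathcal K$ of closed sets with $S\in\mathcal K$. For each atom $A$ of the algebra generated by $\mathcal K$, let $F_A$ be the intersection of the members of $\mathcal K$ containing $A$. If $\nu_1(A)>0$, then $F_A\notin\mathcal D$, so we may choose $x_A\in(F_A\cap H)\setminus N$. The measure $\sum_A\nu_1(A)\delta_{x_A}$ has mass $c$, is carried by $H\setminus N$, and dominates $\nu_1$ on $\mathcal K$.

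Let $\nu_2$ be a cluster point of these measures as $\mathcal K$ and $N$ increase. Then $\nu_2\succeq\nu_1$, $\nu_2(H)=\nu_2(S)=c$, and $\nu_2$ vanishes on $\mathcal A\cap\cI$. So $\nu-\nu_1+\nu_2\succeq\nu$ belongs to our set and gives $H$ mass $\nu(H)+c$. Maximality forces $c=0$.

Every $A\in\mathcal A$ is a finite union of intersections of a closed set with an open set. The claim therefore gives, for each $\varepsilon>0$, a closed set $F$ with
\begin{equation}\label{eq:approx}
F\setminus A\in\cI\quad\text{and}\quad\nu(A\setminus F)<\varepsilon.
\end{equation}

Now let $A_n\downarrow\emptyset$ in $\mathcal A$. Choose $F_n$ for $A_n$ as in \eqref{eq:approx}, with error $\varepsilon2^{-n}$. Choose an $\cI$-compact set $K$ with $\nu(K)\ge m(K)>1-\varepsilon$. Since $\bigcap_nF_n\subseteq\bigcup_n(F_n\setminus A_n)\in\cI$, some $K\cap F_1\cap\dots\cap F_n$ lies in $\cI$, and is therefore $\nu$-null. For this $n$ we have $\nu(A_n)<2\varepsilon$. Thus $\nu$ is countably additive on $\mathcal A$ and extends to the Borel sets.

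If $\cI=\{\emptyset\}$, then \eqref{eq:approx} says that open sets are approximated from inside by closed sets. This implies regularity.
\end{proof}

\begin{proposition}\label{prop:rcd}
Let $X$ be a random variable in a topological space $S$ with virtually Radon law $\mu$, and let $\cE\subseteq\mathcal F$ be a sigma algebra containing the null sets. There is a map $\nu\colon\Omega\to\Prob(S)$ such that $\nu(B)=\PP(X\in B\mid\cE)$ almost surely for each Borel set $B$. It is measurable from $\cE$ to the Borel sets of the $A$-topology, and its law is $\tau$-additive.
\end{proposition}

\begin{proof}
By the lifting theorem \cite{IT}, there is a positive, linear, multiplicative map $\ell$, with $\ell(1)=1$, that selects a bounded representative of each class in $L^\infty(\Omega,\cE,\PP)$. Put
\[
m_\omega(B)=\ell\bigl(\PP(X\in B\mid\cE)\bigr)(\omega).
\]
For every $\omega$, this is a finitely additive probability that vanishes on all $\mu$-null Borel sets.

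Let $\cI$ be as in Definition \ref{def:vr}, and choose $\cI$-compact sets $K_n$ with $\mu(K_n)>1-4^{-n}$. By Markov's inequality,
\begin{equation}\label{eq:markov}
\PP\bigl(m(K_n)<1-2^{-n}\bigr)\le2^{-n}.
\end{equation}
So $\Omega_0=\{\omega:m_\omega(K_n)\to1\}$ has probability one. For $\omega\in\Omega_0$, obtain $\nu_\omega$ from $m_\omega$ by Lemma \ref{lem:dominate}. Put $\nu_\omega=\mu$ elsewhere.

Given a Borel set $B$, take increasing closed sets $F_j\subseteq B$ with $\mu(B\setminus F_j)\to0$. Almost surely,
\[
\nu(B)\ge\sup_j\nu(F_j)\ge\sup_jm(F_j)=m(B).
\]
The same holds for $S\setminus B$. Hence $\nu(B)=m(B)$ almost surely.

It remains to prove the last sentence of the proposition. For $A\in\cE$, define $A^\ell$ by $\ell(1_A)=1_{A^\ell}$, and let $\mathcal T=\{A\in\cE:A\subseteq A^\ell\}$. This family is closed under finite intersections. Given any family $(A_i)$ in $\mathcal T$, let $A$ be a countable subunion of maximal probability. Each $A_i\setminus A$ is null, so
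\[
A\subseteq\bigcup_iA_i\subseteq\bigcup_iA_i^\ell\subseteq A^\ell.
\]
Thus $\bigcup_iA_i$ belongs to $\mathcal T$ and differs from a countable subunion by a null set.

Let $G$ be open, $a\in\R$, and $D=\{m(G)>a\}$. Applying $\ell$ to the inequality $(m(G)-a)(1-1_D)\le0$ shows that $D\subseteq D^\ell$. The set $A=\Omega_0\cap\{\nu(G)>a\}$ is contained in $D$, since $\nu_\omega(G)\le m_\omega(G)$ on $\Omega_0$. It also differs from $D$ by a null set, so $A\subseteq D^\ell=A^\ell$.

Consequently $\Omega_0\cap\nu^{-1}(\mathfrak U)\in\mathcal T$ for every open $\mathfrak U\subseteq\Prob(S)$. This gives Borel measurability. The statement about countable subunions gives $\tau$-additivity.
\end{proof}

\section{On perfect measures in metric spaces}

Koumoullis \cite{Kou} proved that all perfect Borel measures on a metric space are tight if and only if its cardinality is not Ulam measurable. Here we need results that hold at every cardinality. Part (ii) of the first lemma is a form of his theorem on partitions.

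\begin{lemma}\label{lem:easy}
\textup{(i)} A virtually Radon measure is perfect.

\textup{(ii)} If $\mu$ is a perfect probability measure on any measurable space and $h$ is totally measurable, then $h_*\mu$ is purely atomic.
\end{lemma}

\begin{proof}
(i) Let $f\colon S\to\R$ be Borel and $\varepsilon>0$. Closed subsets of $\cI$-compact sets are $\cI$-compact. So Lusin's theorem for regular measures gives an $\cI$-compact set $K$, with $\mu(K)>1-\varepsilon$, on which $f$ is continuous. If $t\notin f(K)$, the closed sets $\{x\in K:|f(x)-t|\le1/n\}$ decrease to $\emptyset$, and so one of them is null. Hence $f(K)$ contains the support of $f_*(\mu|_K)$, a closed set of $f_*\mu$-measure greater than $1-\varepsilon$.

(ii) Suppose $\theta=h_*\mu$ is atomless on a set $J$ of positive measure. Repeated bisection gives $g\colon J\to[0,1]$ with null fibres. The complement of a Bernstein set is a Bernstein set, so some Bernstein set $T$ has $\theta(g^{-1}(T))>0$. Let $f=g\circ h$ on $h^{-1}(g^{-1}(T))$ and $f=2$ elsewhere. Then $f$ is measurable. Every Borel subset of $f(S)$ is countable, so its $f_*\mu$-measure is at most $1-\theta(g^{-1}(T))$. Thus $\mu$ is not perfect.
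\end{proof}

The next lemma is the usual construction from the proof that metric spaces are paracompact.

\begin{lemma}\label{lem:partition}
Let $M$ be a metric space of weight $w$. There are totally measurable maps $h_n\colon M\to I_n$, with $|I_n|\le\max(w,\aleph_0)$, such that:
\begin{enumerate}[(i)]
\item the fibres of $h_n$ have diameter at most $1/n$, and the fibres of $h_{n+1}$ refine them;
\item for each $n$, $M$ is the union of an increasing sequence of closed sets on each of which $h_n$ is locally constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $n$ and well-order a cover $(V_i)$ by at most $w$ open sets of diameter at most $1/n$. Let $h'_n(x)$ be the least $i$ with $x\in V_i$. For fixed $k$, the sets
\[
\{x:d(x,M\setminus V_i)\ge1/k\}\setminus\bigcup_{j<i}V_j
\]
are closed and at mutual distance at least $1/k$, and $h'_n=i$ on the $i$th of them. Their union is therefore closed, and it increases to $M$ as $k\to\infty$. Put $h_n=(h'_1,\dots,h'_n)$. Then (i) and (ii) hold, and (ii) shows that every preimage under $h_n$ is an $F_\sigma$ set.
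\end{proof}

Spaces carrying only perfect measures are studied in \cite{KP}, and we claim no priority for the next proposition. Its proof is modelled on the rank argument of Martin and Solovay \cite{MS}.

\begin{proposition}\label{prop:perfect}
Let $M$ be a complete metric space, with maps $h_n$ as in Lemma \ref{lem:partition}. If $\mu\in\Prob(M)$ and every $(h_n)_*\mu$ is purely atomic, then $\mu$ is perfect.
\end{proposition}

\begin{proof}
Let $f\colon M\to\R$ be Borel and $0<\varepsilon<1$. Choose a closed set $K$, with $\mu(K)>1-\varepsilon$, on which $f$ is continuous and every $h_n$ is locally constant. It suffices to find a Borel set $L\subseteq f(K)$ with $f(x)\in L$ for almost every $x\in K$.

Form a tree with root $K$ whose nodes at level $n\ge1$ are the nonempty fibres of $h_n|_K$. These are closed sets. The children of a node are the nodes of the next level contained in it. In the measure algebra of $f_*\mu$, let $a_0(t)$ be the class of $\overline{f(t)}$. For ordinals $\alpha$ and limit ordinals $\delta$, define
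\[
a_{\alpha+1}(t)=\bigvee_{t'\text{ a child of }t}a_\alpha(t'),\qquad a_\delta(t)=\bigwedge_{\alpha<\delta}a_\alpha(t).
\]
Since $a_1(t)\le a_0(t)$, induction shows that these elements decrease with $\alpha$. They stabilize at elements satisfying $a_\infty(t)=\bigvee_{t'}a_\infty(t')$.

Choose Borel representatives $A(t)\subseteq\overline{f(t)}$ of the $a_\infty(t)$. Every supremum in a measure algebra is the supremum of a countable subfamily. So there is a countable subtree, containing the root, in which each $A(t)$ is covered up to a null set by the sets $A(t')$ of its children. Let $L$ be $A(K)$ with these countably many null sets removed.

Each $z\in L$ lies in $\bigcap_n\overline{f(t_n)}$ for some infinite branch $(t_n)$. By completeness, $\bigcap_nt_n$ is a single point $x\in K$, and continuity gives $z=f(x)$. Thus $L\subseteq f(K)$.

For fixed $t$, the elements $a_\alpha(t)\setminus a_{\alpha+1}(t)$ and $a_\infty(t)$ partition $a_0(t)$, and only countably many of them are nonzero. Hence there is a function $r_t$ on $\overline{f(t)}$ such that $\{r_t\ge\alpha\}$ represents $a_\alpha(t)$ for every $\alpha$. It has Borel level sets and countably many values, each an ordinal or $\infty$. We may arrange that $\{r_K=\infty\}=L$. For a child $t'$ of $t$, put
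\[
N(t')=\{z\in\overline{f(t')}:r_t(z)<\infty\text{ and }r_{t'}(z)\ge r_t(z)\}.
\]
This Borel set is $f_*\mu$-null. Indeed, $a_\alpha(t')\le a_{\alpha+1}(t)$ shows that $\{r_t=\alpha\}\cap\{r_{t'}\ge\alpha\}$ is null for each ordinal $\alpha$.

Let $t_n(x)$ be the node at level $n$ containing $x\in K$. The set $N(t_n(x))$ depends only on $h_n(x)$, and there are only $\cont$ Borel subsets of $\R$. By (U2), it takes only countably many values for $x$ outside a $\mu$-null set. Therefore almost every $x\in K$ satisfies $f(x)\notin N(t_n(x))$ for all $n\ge1$. If such an $x$ had $f(x)\notin L$, the values $r_{t_n(x)}(f(x))$ would form an infinite strictly decreasing sequence of ordinals. So $f(x)\in L$.
\end{proof}

\begin{proposition}\label{prop:vr}
A perfect Borel probability measure $\mu$ on any metric space $M$ is virtually Radon.
\end{proposition}

\begin{proof}
Take $h_n$ from Lemma \ref{lem:partition}. By Lemma \ref{lem:easy}, $\theta_n=(h_n)_*\mu$ is purely atomic. Let $Z_n$ be a countable partition of $I_n$ into atoms, with the discrete topology, and let $Z$ be the Polish space $\prod_nZ_n$. Define a Borel map $g\colon M\to Z$ by letting $g(x)_n$ be the atom containing $h_n(x)$.

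Call a set \emph{large} if it has the form $\bigcap_nh_n^{-1}(J_n)$ with $\theta_n(J_n)=1$ for all $n$. Large sets are Borel and have measure one. By (U2), an intersection of at most $\cont$ large sets is large.

Call $z\in Z$ \emph{good} if $g^{-1}(z)$ meets every large set. For each $z$ that is not good, choose a large set missing $g^{-1}(z)$. The intersection $W_0$ of these sets is large, and $g(W_0)$ consists of good points. Redefine $g$ off $W_0$ to take a value in $g(W_0)$ and apply perfectness to the resulting map. This gives a Borel set $Z_0\subseteq g(W_0)$ with $g_*\mu(Z_0)=1$. From now on $g$ is again the original map.

Let $\cI$ consist of the Borel sets that miss $W\cap g^{-1}(Z_0)$ for some large $W$. This is a $\sigma$-ideal of null sets. There are compact sets $L\subseteq Z_0$ and closed sets $K\subseteq g^{-1}(L)$ with $\mu(K)$ arbitrarily close to one. We show that every such $K$ is $\cI$-compact.

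By Lemma \ref{lem:partition}(i), an open subset of $M$ has the form $\bigcup_nh_n^{-1}(J_n)$. Each $J_n$ differs by a $\theta_n$-null set from a union of members of $Z_n$. So the open set agrees, on a large set, with the preimage under $g$ of an open subset of $Z$. Taking complements, for each closed $F\subseteq M$ there are a closed $F^*\subseteq Z$ and a large $W$ with
\begin{equation}\label{eq:star}
F\cap W=g^{-1}(F^*)\cap W.
\end{equation}

Let $F_n\subseteq K$ be closed and decreasing, with $\bigcap_nF_n\in\cI$. Choose one large set $W$ that misses $\bigcap_nF_n$ and satisfies \eqref{eq:star} for all the $F_n$. Every point of $L$ is good, and so has a preimage in $W$. It follows that $L\cap\bigcap_nF_n^*=\emptyset$. By compactness, $L\cap F_1^*\cap\dots\cap F_n^*=\emptyset$ for some $n$. Then $F_n\cap W=\emptyset$, so $F_n\in\cI$.
\end{proof}

\section{An exchangeable sequence sampled from a random analytic curve}

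This appendix proves the following result, which needs no topology on the state space.

\begin{proposition}\label{prop:counter}
Let $(S,\mathcal S,\mu)$ be a probability space. If $h_*\mu$ is not purely atomic for some totally measurable map $h$, then $\mu$ is not presentable.
\end{proposition}

A probability measure on $\mathcal P(\kappa)$ is \emph{normal} if every function $\phi$ satisfying $\phi(\alpha)<\alpha$ on a set of positive measure is constant on a subset of that set of positive measure. The first lemma is due to Solovay \cite{Solovay}; we include its short proof.

\begin{lemma}\label{lem:normal}
Let $\theta$ be a probability measure on $\mathcal P(I)$ that is not purely atomic. There are an atomlessly measurable cardinal $\kappa\le\min(|I|,\cont)$, a set $J\subseteq I$ of positive measure, and a map $\pi\colon J\to\kappa$ such that $\eta=\pi_*\theta(\,\cdot\mid J)$ is normal and vanishes on singletons.
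\end{lemma}

\begin{proof}
Take a set $I'$ of positive measure on which $\theta$ is atomless. Its singletons are null, and by repeated bisection it is a union of at most $\cont$ null sets. Let $\kappa\le\min(|I|,\cont)$ be the least cardinality of a family of null subsets of $I'$ whose union $J$ is not null. Then there are maps $J\to\kappa$ with null fibres, and a pointwise minimum of countably many such maps is another one.

Suppose every such map $\pi$ can be lowered to another, $\pi'\le\pi$, with $\theta(\pi'<\pi)>0$. Taking minima at limit stages, we obtain a nonincreasing sequence $(\pi_\xi)_{\xi<\omega_1}$ with $\theta(\pi_{\xi+1}<\pi_\xi)>0$ for all $\xi$. Infinitely many of these sets have measure above a common positive bound, so some point lies in infinitely many of them. This gives an infinite decreasing sequence of ordinals. Hence some $\pi$ cannot be lowered.

Define $\eta$ from this $\pi$. If $\phi$ violated normality on a set $A$, then replacing $\pi$ by $\phi\circ\pi$ on $\pi^{-1}(A)$ would lower it. So $\eta$ is normal. It vanishes on singletons, and is therefore atomless by (U2). Unions of fewer than $\kappa$ null sets are null by the choice of $\kappa$.
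\end{proof}

Let $\Xi=[0,1]\times\R$. Let $\mathcal H$ be the Polish space of entire functions that are real on $\R$, with the topology of locally uniform convergence. For $\varphi\in\mathcal H$, let $\Gamma_\varphi\subseteq\Xi$ be its graph over $[0,1]$.

\begin{lemma}\label{lem:thin}
Let $\kappa$ and $\eta$ be as in Lemma \ref{lem:normal}, and let $\lambda$ be an absolutely continuous Borel probability measure on $\Xi$. There are a set $C\subseteq\kappa$ with $\eta(C)=1$ and a map $e\colon C\to\Xi$ such that $e_*\eta=\lambda$ on Borel sets and
\[
|e(C)\cap\Gamma_\varphi|\le\aleph_1\quad\text{for every }\varphi\in\mathcal H.
\]
\end{lemma}

\begin{proof}
An injection $\kappa\to[0,1]$ carries $\eta$ to an atomless Borel measure. By the isomorphism theorem \cite[17.41]{Kechris}, some Borel isomorphism $[0,1]\to\Xi$ carries that measure to $\lambda$. Let $e\colon\kappa\to\Xi$ be the composition, and put $A_\varphi=e^{-1}(\Gamma_\varphi)$. These sets are $\eta$-null. Since $e$ is injective, the identity theorem shows that $A_\varphi\cap A_\psi$ is finite when $\varphi\ne\psi$.

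Let $D$ be the set of $\alpha<\kappa$ for which there is $\varphi_\alpha\in\mathcal H$ such that $\alpha\in A_{\varphi_\alpha}$ and $A_{\varphi_\alpha}\cap\alpha$ is uncountable. Fix such a $\varphi_\alpha$ for each $\alpha\in D$. We claim that $\eta(D)=0$. Suppose not, and put
\[
D_\beta=\{\alpha\in D:\beta\in A_{\varphi_\alpha}\},\qquad R=\{\beta<\kappa:\eta(D_\beta)>0\}.
\]
If $R$ were countable, we could choose $\phi(\alpha)\in(A_{\varphi_\alpha}\cap\alpha)\setminus R$ for every $\alpha\in D$. By normality, $\phi$ would take some value $\beta\notin R$ on a set of positive measure. That set lies in $D_\beta$, which is impossible.

So $R$ is uncountable. Hence there are $\delta>0$ and distinct $\beta_1,\beta_2,\dots$ with $\eta(D_{\beta_n})\ge\delta$. The set
\[
E=\limsup_n\,(D_{\beta_n}\times D_{\beta_n})
\]
belongs to the product sigma algebra, and $(\eta\otimes\eta)(E)\ge\delta^2$. If $(\alpha,\alpha')\in E$, then $A_{\varphi_\alpha}\cap A_{\varphi_{\alpha'}}$ is infinite. So $\varphi_\alpha=\varphi_{\alpha'}$, and $\alpha'\in A_{\varphi_\alpha}$. Thus every vertical section of $E$ is null, contradicting Fubini's theorem. This proves the claim.

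Put $C=\kappa\setminus D$. Each element of $C\cap A_\varphi$ has only countably many predecessors in $A_\varphi$. Hence $C\cap A_\varphi$ has order type at most $\omega_1$.
\end{proof}

The construction below uses a singular directing measure whose finite samples have joint densities. See \cite{BPR} for a general study of absolute continuity of directing measures.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
\emph{Step 1: a sequence in the plane.} Let $\gamma_0,\gamma_1,\dots$ be standard Gaussian and $U_1,U_2,\dots$ uniform on $[0,1]$, all independent. Put
\[
\Phi(t)=\sum_{k\ge0}\gamma_k\frac{t^k}{k!},\qquad Y_n=(U_n,\Phi(U_n)).
\]
Almost surely $\Phi\in\mathcal H$. Let $\lambda_\varphi$ be the image of Lebesgue measure under $u\mapsto(u,\varphi(u))$. The sequence $(Y_n)$ is exchangeable, and its mixing measure is the law of $\lambda_\Phi$. This law is carried by $\mathfrak B=\{\lambda_\varphi:\varphi\in\mathcal H\}$, which is Borel because it is a continuous injective image of a Polish space.

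For distinct $u_1,\dots,u_n$, the Gaussian vector $(\Phi(u_1),\dots,\Phi(u_n))$ is nondegenerate, since the Vandermonde matrix is invertible. Hence the law $\lambda$ of $Y_1$ is equivalent to Lebesgue measure on $\Xi$, and $(Y_1,\dots,Y_n)$ has a finite Borel density $q_n$ with respect to $\lambda^{\otimes n}$. Almost everywhere, $q_n$ is symmetric and
\begin{equation}\label{eq:consistent}
\int_\Xi q_{n+1}(y,y')\,d\lambda(y')=q_n(y).
\end{equation}

\emph{Step 2: a sequence in $S$.} Apply Lemma \ref{lem:normal} to $h_*\mu$, and then apply Lemma \ref{lem:thin} with this $\lambda$. Put $S_1=h^{-1}(\pi^{-1}(C))$, $c=\mu(S_1)>0$ and $\mu_1=\mu(\,\cdot\mid S_1)$. Let $f=e\circ\pi\circ h$ on $S_1$, and let $f$ send $S\setminus S_1$ to an isolated point adjoined to $\Xi$. Then $f$ is totally measurable, and $f_*\mu_1=\lambda$ on Borel sets.

For $x\in S_1^n$, write $y=(f(x_1),\dots,f(x_n))$. Define a probability kernel from $S_1^n$ to $S_1$ by
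\[
k_n(x,dx')=\frac{q_{n+1}(y,f(x'))}{q_n(y)}\,\mu_1(dx')
\]
when $q_n(y)>0$ and \eqref{eq:consistent} holds at $y$, and by $k_n(x,\cdot)=\mu_1$ otherwise. The Ionescu Tulcea extension theorem applies on arbitrary measurable spaces. With initial law $\mu_1$, it gives a probability measure $P_1$ on $S_1^\N$ whose first $n$ coordinates have density $q_n(f(x_1),\dots,f(x_n))$ with respect to $\mu_1^{\otimes n}$. So $P_1$ is exchangeable with marginal $\mu_1$, and $f$ carries it coordinatewise to the law of $(Y_n)$.

Let $(X_n)$ have law
\[
cP_1+(1-c)\,\mu(\,\cdot\mid S\setminus S_1)^{\otimes\N},
\]
where the second term is omitted if $c=1$. This sequence is exchangeable with marginal $\mu$, and $\Q_f(\mathfrak B)=c>0$.

\emph{Step 3: the contradiction.} If $(X_n)$ were presentable, Lemma \ref{lem:crit} would give $\rho\in\Prob(S)$ and $\varphi\in\mathcal H$ with $f_*\rho=\lambda_\varphi$ on Borel sets. Since $f$ is totally measurable, $f_*\rho$ is defined on all subsets of the target. It vanishes on singletons and is carried by $e(C)\cap\Gamma_\varphi$, a set of cardinality at most $\aleph_1$. This contradicts (U1).
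\end{proof}

\section{A proof of Theorem \ref{thm:E} by refining the Euclidean topology}\label{app:compact}

We combine a transfinite construction in the spirit of \cite{DF} with the method of locally compact refinements of Juh\'asz, Kunen and Rudin \cite{JKR} and van Douwen \cite{vD}. Fremlin \cite[439K]{Fremlin} uses the latter method to produce non-Radon measures.

\begin{proof}[Proof of Theorem \ref{thm:E}]
Let $m$ be product Lebesgue measure on $W=[0,1]\times[0,1]^\N$, and put $X_n(v,u)=(v,u_n)\in[0,1]^2$. A bar denotes Euclidean closure.

\emph{Step 1: the set.} Consider all pairs consisting of a compact set $L\subseteq W$ with $m(L)>0$ and a sequence $(A_k)$ of countable subsets of $[0,1]^2$. List them as $(L_\xi,(A_{\xi,k})_k)$, $\xi<\cont$, with each pair occurring cofinally often. The first projection of $L_\xi$ has cardinality $\cont$, so we can choose points $\omega_\xi\in L_\xi$ with distinct first coordinates. Put
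\[
\Omega=\{\omega_\xi:\xi<\cont\},\qquad D_\xi=\{X_n(\omega_\zeta):\zeta<\xi,\ n\in\N\},\qquad D=D_\cont.
\]
Every vertical line meets $D$ in a countable set.

\emph{Step 2: the topology.} We recursively give each $D_\xi$ a topology that is finer than the Euclidean one and has a base of compact open sets. Earlier stages will be open subspaces of later ones. At limit stages, take the union of the earlier topologies as a base.

At a successor stage, let $x\in D_{\xi+1}\setminus D_\xi$. Consider those $k$ for which $A_{\xi,k}\subseteq D_\xi$ and $x\in\overline{A_{\xi,k}}$. If there are none, make $x$ isolated. Otherwise choose a sequence $(x_j)$ in $D_\xi$ that converges to $x$ in the Euclidean metric and visits each of these sets $A_{\xi,k}$ infinitely often. Choose compact open neighbourhoods $V_j\subseteq D_\xi$ of $x_j$ with Euclidean diameter less than $1/j$. Take the sets
\[
\{x\}\cup\bigcup_{j\ge i}V_j,\qquad i\in\N,
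\]
as basic open neighbourhoods of $x$. They are compact, and their Euclidean diameters tend to zero, so the recursion continues.

This makes $D$ a locally compact Hausdorff space. Let $S=D\cup\{\infty\}$ be its one-point compactification.

\emph{Step 3: the measure.} Let $\mathcal N$ be the $\sigma$-ideal of subsets of $\Omega$ generated by the sets $\Omega\cap X_n^{-1}(\overline F\setminus F)$, where $n\in\N$ and $F\subseteq D$ is closed in the new topology. We claim that, for each $N\in\mathcal N$, the set $\Omega\setminus N$ meets every compact $L\subseteq W$ of positive measure.

Let $F_1,F_2,\dots$ be the closed sets used to cover $N$, and choose countable Euclidean-dense sets $A_k\subseteq F_k$. As $\cont$ has uncountable cofinality, the pair $(L,(A_k))$ is listed at some stage $\xi$ with $\bigcup_kA_k\subseteq D_\xi$. If $X_n(\omega_\xi)\in\overline{F_k}$, then by Step 2 this point is a limit of points of $A_k$ in the new topology, and so belongs to $F_k$. Hence $\omega_\xi\in L\setminus N$, as claimed.

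By the claim, a Borel set $B\subseteq W$ with $B\cap\Omega\in\mathcal N$ is $m$-null. Therefore
\[
\PP\bigl((B\cap\Omega)\mathbin{\triangle}N\bigr)=m(B),\qquad B\subseteq W\text{ Borel},\ N\in\mathcal N,
\]
defines a probability measure on the sigma algebra of all such sets. On $D$, each Borel subset of $S$ agrees with a Euclidean Borel set outside a countable union of sets $\overline F\setminus F$. So the maps $X_n\colon\Omega\to S$ are measurable. They are exchangeable under $\PP$ because they are exchangeable under $m$.

\emph{Step 4: the contradiction.} Let $f\colon S\to[0,1]^2$ be the identity on $D$, with $f(\infty)=(0,0)$. This map is Borel, and $\Q_f$ is carried by the compact set $\{\delta_v\otimes\Leb:v\in[0,1]\}$. No such measure has the form $f_*\rho$, because $f(S)$ meets each vertical line in a countable set. By Lemma \ref{lem:crit}, the sequence is not presentable.
\end{proof}

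\section{Recovering the Radon mixing measure}\label{app:radon}

Suppose that $S$ is Hausdorff and that the marginal $\mu$ is Radon. Let $\Prob_r(S)$ be the space of Radon probability measures with the $A$-topology. It is Hausdorff, and its closed uniformly tight subsets are compact \cite[Theorems 11.2 and 9.1]{Topsoe}.

In the proof of Proposition \ref{prop:rcd}, take $\cI=\{\emptyset\}$ and choose the $K_n$ compact. Each $\nu_\omega$ is then regular and tight, and hence Radon. So the law $\mathscr P$ of $\nu$ is a $\tau$-additive Borel measure on $\Prob_r(S)$. By \eqref{eq:markov}, it gives mass at least $1-2^{-k}$ to the compact set
\[
\{\rho\in\Prob_r(S):\rho(K_n)\ge1-2^{-n}\text{ for all }n>k\}.
\]
A $\tau$-additive measure on a compact Hausdorff space is Radon \cite[Proposition 7.2.2]{Bog}. Applying this to the restrictions of $\mathscr P$ to these sets shows that $\mathscr P$ is Radon. Radon measures are $\tau$-additive, so uniqueness follows as in the proof of Theorem \ref{thm:A}. This gives the main theorem of \cite{Alam}, together with the directing measure of \cite{PRS}.

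\end{document}
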